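# A short proof of uniform convergence for closed-form density expansions of diffusion processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the uniform error bound of Li [*Ann. Statist.* **41** (2013) 1350–1380] for the closed-form expansion of the transition density of a multivariate diffusion. The proof uses neither Malliavin calculus nor heat kernel estimates. The truncated expansion solves the forward equation up to a small residual. The stochastic flow carries this residual forward in time, and one change of variables expresses the error exactly through the Jacobian of the flow. The coefficients may grow linearly, and the diffusion matrix has to be nonsingular only at the starting point. The formula for the correction terms and the existence of a continuous density are proved along the way.

## 1. Introduction

The likelihood of a discretely observed diffusion is a product of transition densities, which are seldom explicit. A standard remedy is to expand them in the sampling interval $\Delta$, and its justification requires an error bound that is uniform in the state and the parameter. For the expansion of Li [10], truncated at order $J$ in dimension $m$, the bound is $O(\Delta^{(J+1-m)/2})$. This is the main theorem of [10] (Theorem 2 there), and our purpose is to prove it by simpler means.

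### 1.1. Background

Closed-form likelihood expansions were developed by Aït-Sahalia [1, 2]. Li [10] obtained correction terms of all orders by expanding a Dirac delta function of the standardized process, and proved the error bound with the theory of Watanabe [15] and Yoshida [17]. That proof needs an expansion in every Malliavin–Sobolev norm, uniform inverse moments of the Malliavin matrix, and the composition of distributions with Wiener functionals.

Later proofs of such bounds start from Gaussian estimates for the true density. Lorig, Pagliarani and Pascucci [11] expand the generator in a Taylor series and apply Duhamel's principle, for bounded and uniformly elliptic coefficients. Yang, Chen and Wan [16] obtain Li's rate for an Itô–Taylor expansion under uniform ellipticity and bounded drift. Chen, Wan and Yang [3] identify Li's expansion with a member of that family. Iguchi and Beskos [6] cover hypoelliptic models, again through a Gaussian-type bound.

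The closest recent result is Proposition 1 of Nguyen [14]. It allows a linearly growing drift and noncompact sets of starting points, and it combines Duhamel's principle with the heat kernel bounds of Menozzi, Pesce and Zhang [12]. The volatility in [14] is uniformly elliptic, and either bounded or comparable to $1+|x|$ in every direction.

Gaussian estimates are substantial theorems, and they fail under the hypotheses of [10]. Geometric Brownian motion satisfies those hypotheses, yet its density has no Gaussian upper bound.

### 1.2. Convergence through an exact error formula

Our argument needs no prior information about the true density. It has three steps.

1. A linear recursion produces an approximate solution of the forward equation, with an explicitly bounded residual.
2. By Duhamel's principle, the error is this residual transported by the stochastic flow. Transport by a diffeomorphism changes the height of a function only by a Jacobian factor, which Sobolev's inequality controls. This step does not use ellipticity.
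3. Integration against smooth test functions shows that the approximate solution is Li's expansion.

The individual tools are known. Correcting an approximate solution by Duhamel's principle goes back at least to Minakshisundaram and Pleijel [13], and our recursion is a rescaled forward version of the one in [11]. The linear normalization in Section 3.3 and the Hermite formula for conditional expectations in Appendix A appear in [3]. Representing solutions of the forward equation by the inverse flow, and bounding suprema of random fields by Sobolev's inequality, are standard in the theory of flows; see Kunita [9] and, for Jacobian estimates, Zhang [18]. The contribution here is that step 2 can replace both Malliavin calculus and heat kernel bounds.

Section 2 fixes the model, Section 3 states the results and Section 4 works out an example. Section 5 contains closing comments. Conditional expectations are treated in Appendix A, and the proofs are in Appendix B.

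## 2. The model and assumptions

Let $W$ be an $m$-dimensional Brownian motion, and consider
$$dX(t)=\mu(X(t);\theta)\,dt+\sigma(X(t);\theta)\,dW(t),\qquad X(0)=x_0,$$
where $\mu(\cdot;\theta):\mathbb R^m\to\mathbb R^m$, $\sigma(\cdot;\theta):\mathbb R^m\to\mathbb R^{m\times m}$ and $\theta\in\Theta$. The starting point ranges over a subset $K$ of the state space $E\subset\mathbb R^m$.

**Assumption 1.** The matrix $\sigma(x_0;\theta)$ is invertible on $K\times\Theta$, and $|\mu|+|\sigma|+|\sigma^{-1}|$ is bounded on $K\times\Theta$.

**Assumption 2.** For every $k\ge1$, the $x$-derivatives of order $k$ of $\mu$ and $\sigma$ exist and are bounded on $\mathbb R^m\times\Theta$.

These are the hypotheses of [10] in the form in which its proof uses them. Two points of reading should be made explicit.

First, the derivative bounds are announced in [10] on $E\times\Theta$, but its proof (Appendix B.2 there) takes them on $\mathbb R^m\times\Theta$, as we do. The coefficients may be redefined outside $E$ without affecting $X$.

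Second, [10] assumes that $\sigma\sigma^T$ is positive definite on $E\times\Theta$, with $K$ and $\Theta$ compact. This implies Assumption 1 when the coefficients are continuous in $\theta$. Some such uniformity is tacit in [10], and the theorem fails without it. For instance, take $m=1$, $\mu=1$ and constant volatilities tending to zero. At $x=x_0+\Delta$ the true density tends to infinity, while every truncated expansion tends to zero.

From now on $\theta$ is suppressed. The letter $c$ denotes constants that depend only on $m$, the order $J$ and the bounds in Assumptions 1 and 2.

## 3. The closed-form expansion and its convergence

### 3.1. Setup and notation

We follow the notation of [10]. Let $\sigma_{\cdot1},\dots,\sigma_{\cdot m}$ be the columns of $\sigma$, and put
$$W_0(t)=t,\qquad \sigma_{\cdot0}=\mu-\tfrac12\sum_{j=1}^m(\sigma_{\cdot j}\cdot\nabla)\sigma_{\cdot j},\qquad \mathcal A_j=\sigma_{\cdot j}\cdot\nabla\quad(0\le j\le m).$$
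An index $\mathbf i=(i_1,\dots,i_n)\in\{0,\dots,m\}^n$ has length $n(\mathbf i)=n$ and weight $\|\mathbf i\|=n+\#\{k:i_k=0\}$. Define $C_{\mathbf i}=\mathcal A_{i_n}\cdots\mathcal A_{i_2}\sigma_{\cdot i_1}$ and the iterated Stratonovich integral
$$J_{\mathbf i}[g](t)=\int_0^t\int_0^{t_1}\cdots\int_0^{t_{n-1}}g(t_n)\circ dW_{i_n}(t_n)\cdots\circ dW_{i_1}(t_1).$$
Write $J_{\mathbf i}=J_{\mathbf i}[1]$, and let $I_{\mathbf i}$ be the corresponding iterated Itô integral.

Let $D$ be the diagonal matrix with entries $(\sum_j\sigma_{rj}(x_0)^2)^{-1/2}$, and set $T=D\sigma(x_0)$ and $\Sigma=TT^T$. The densities of $N(0,I)$ and $N(0,\Sigma)$ are $\phi$ and $\phi_\Sigma$. With $\epsilon=\sqrt\Delta$, put
$$Y^\epsilon=D\,\frac{X(\epsilon^2)-x_0}{\epsilon},\qquad Y_j=D\sum_{\|\mathbf i\|=j+1}C_{\mathbf i}(x_0)J_{\mathbf i}(1).$$
In particular, $Y_0=TW(1)$. The $r$th component of $Y_j$ is $Y_{j,r}$.

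### 3.2. The correction terms

Let $S_k$ be the set of triples $(l,\mathbf r,\mathbf j)$ with $l\ge1$, $\mathbf r\in\{1,\dots,m\}^l$, and positive integers $j_1,\dots,j_l$ of sum $k$. Define $\Omega_0=\phi_\Sigma$ and, for $k\ge1$,
$$\Omega_k(y)=\sum_{(l,\mathbf r,\mathbf j)\in S_k}\frac{(-1)^l}{l!}\,\partial_{r_1}\cdots\partial_{r_l}\Big\{\mathbb E\Big[\prod_{\omega=1}^lY_{j_\omega,r_\omega}\,\Big|\,Y_0=y\Big]\phi_\Sigma(y)\Big\}.\tag{3.1}$$
Inserting the definition of $Y_j$ gives the formula of [10, Theorem 1], whose operators $\mathcal D_r$ satisfy $\partial_r(u\phi_\Sigma)=(\mathcal D_ru)\phi_\Sigma$. Li's approximation of order $J$ is
$$p_X^{(J)}(\Delta,x|x_0;\theta)=\Delta^{-m/2}\det D\,\sum_{k=0}^J\Delta^{k/2}\,\Omega_k\Big(D\,\frac{x-x_0}{\sqrt\Delta}\Big).\tag{3.2}$$

**Theorem 1.** *Each $\Omega_k$ is a polynomial times $\phi_\Sigma$. For fixed $(x_0,\theta)\in K\times\Theta$, $f\in C_c^\infty(\mathbb R^m)$ and $J\ge0$,*
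$$\mathbb Ef(Y^\epsilon)=\sum_{k=0}^J\epsilon^k\int f\,\Omega_k\,dy+O(\epsilon^{J+1})\qquad\text{as }\epsilon\to0.$$

*Proof.* See Appendix B.1.

This statement involves only smooth test functions and claims no uniformity. It will serve only to identify coefficients.

### 3.3. Uniform convergence

**Theorem 2.** *Under Assumptions 1 and 2, $X(\Delta)$ has a continuous density $p_X(\Delta,\cdot|x_0;\theta)$ for $0<\Delta\le1$. For every $J\ge0$,*
$$\sup_{(x,x_0,\theta)\in\mathbb R^m\times K\times\Theta}\big|p_X^{(J)}(\Delta,x|x_0;\theta)-p_X(\Delta,x|x_0;\theta)\big|\le c\,\Delta^{(J+1-m)/2}.$$

*Proof.* See Appendix B.3.

Theorem 2 of [10] is the case $J\ge m$, $x\in E$. We now describe the error formula from which the bound follows.

The normalized process $Z(t)=\sigma(x_0)^{-1}(X(t)-x_0)$ solves
$$dZ=\tilde\mu(Z)\,dt+\tilde\sigma(Z)\,dW,\qquad Z(0)=0,\tag{3.3}$$
where $\tilde\mu(z)=\sigma(x_0)^{-1}\mu(x_0+\sigma(x_0)z)$ and $\tilde\sigma(z)=\sigma(x_0)^{-1}\sigma(x_0+\sigma(x_0)z)$. Thus $\tilde\sigma(0)=I$. Moreover, $\tilde\mu(0)$ and each derivative of positive order of $\tilde\mu$ and $\tilde\sigma$ are bounded uniformly in $(x_0,\theta)$. With $a=\tilde\sigma\tilde\sigma^T$, the generator and its formal adjoint are
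$$Lv=\tfrac12\sum_{i,j}a_{ij}\partial_i\partial_jv+\tilde\mu\cdot\nabla v,\qquad L^*q=\tfrac12\sum_{i,j}\partial_i\partial_j(a_{ij}q)-\nabla\cdot(\tilde\mu q).$$

Put $\epsilon=\sqrt t$ and $y=z/\epsilon$. For smooth $u$, the chain rule gives
$$(\partial_t-L^*)\big[\epsilon^{k-m}u(z/\epsilon)\big]=\tfrac12\,\epsilon^{k-m-2}\,\big[(k-G^\epsilon)u\big](y),\tag{3.4}$$
where
$$G^\epsilon u=\sum_{i,j}\partial_i\partial_j\big(a_{ij}(\epsilon y)u\big)-2\epsilon\,\nabla\cdot\big(\tilde\mu(\epsilon y)u\big)+\nabla\cdot(yu).$$
Let $G_n=\frac1{n!}\partial_\epsilon^nG^\epsilon|_{\epsilon=0}$. These operators have polynomial coefficients, so they preserve the space $\mathcal P$ of polynomials times $\phi$.

Since $G_0u=\nabla\cdot(\nabla u+yu)$, we have $G_0\phi=0$ and $G_0\partial_i=\partial_iG_0-\partial_i$. Hence
$$G_0\,\partial^\alpha\phi=-|\alpha|\,\partial^\alpha\phi .$$
The functions $\partial^\alpha\phi$ form a basis of $\mathcal P$, so $k-G_0$ is invertible on $\mathcal P$ for $k\ge1$. We may therefore define $u_k\in\mathcal P$ by
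$$u_0=\phi,\qquad (k-G_0)u_k=\sum_{n=1}^kG_nu_{k-n}\quad(k\ge1).\tag{3.5}$$
The approximate solution and its residual are
$$q_J(t,z)=\sum_{k=0}^Jt^{(k-m)/2}u_k(z/\sqrt t),\qquad r_J=(\partial_t-L^*)q_J.$$

Finally, let $\Psi_t(z)$ be the solution of the equation in (3.3) started at $z$. Almost surely $\Psi_t$ is a diffeomorphism of $\mathbb R^m$ (see Appendix B.2). Put $\rho_t(z)=1/\det\nabla\Psi_t(z)$.

**Proposition 1.** *For $J\ge m$ and $0<t\le1$, $Z(t)$ has the continuous density*
$$p_Z(t,z)=q_J(t,z)-\int_0^t\mathbb E\Big[\big(r_J(s,\cdot)\,\rho_{t-s}\big)\big(\Psi_{t-s}^{-1}(z)\big)\Big]ds,\tag{3.6}$$
*and $\sup_z|p_Z(t,z)-q_J(t,z)|\le c\,t^{(J+1-m)/2}$.*

*Proof.* See Appendix B.2.

## 4. An example

Let $m=1$ and $\sigma(x_0)>0$, so that $T=1$. Put $\beta=\mu(x_0)/\sigma(x_0)$ and $\gamma=\sigma'(x_0)$. Then $G_1\phi=-2\gamma\phi'''-2\beta\phi'$, and (3.5) gives
$$u_1=-\tfrac\gamma2\phi'''-\beta\phi'=\big[\beta y+\tfrac\gamma2(y^3-3y)\big]\phi.$$
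On the other hand, $Y_1=\beta+\frac\gamma2(W(1)^2-1)$, so (3.1) gives
$$\Omega_1=-\big[\big(\beta+\tfrac\gamma2(y^2-1)\big)\phi\big]'=u_1.$$
Appendix B.3 shows that the two constructions agree at every order and in every dimension. Li's correction terms can thus be computed from (3.5) without stochastic integrals.

## 5. Concluding remarks

Nondegeneracy enters the proof only through the normalization $\tilde\sigma(0)=I$. This is why no ellipticity is needed away from the starting point.

The flow takes the place of the maximum principle for $L^*$. That principle is not directly available, because the zero-order coefficient of $L^*$ contains products of $\tilde\sigma$ with its second derivatives, and these may be unbounded.

As in [10], coefficients with unbounded derivatives, such as the square-root volatility, lie outside the theorem.

## Appendix A. Conditional expectations of iterated integrals

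**Lemma 1.** *For any indices $\mathbf i_1,\dots,\mathbf i_l$, the function $\mathbb E[\prod_\omega J_{\mathbf i_\omega}(1)\,|\,W(1)=z]$ is a polynomial in $z$.*

*Proof.* Write $-\mathbf i$ for $\mathbf i$ with its first entry removed, and let $I_\emptyset=1$. The Itô–Stratonovich correction either keeps a pair of equal adjacent nonzero entries or replaces their two differentials by $\frac12dt$. So each $J_{\mathbf i}$ is a linear combination of iterated Itô integrals. The same holds for products, by induction on the total length in
$$d(I_{\mathbf i}I_{\mathbf j})=I_{-\mathbf i}I_{\mathbf j}\,dW_{i_1}+I_{\mathbf i}I_{-\mathbf j}\,dW_{j_1}+1_{\{i_1=j_1\ne0\}}I_{-\mathbf i}I_{-\mathbf j}\,dt.$$
It therefore suffices to treat one $I_{\mathbf i}(1)$, of length $n$.

For $\xi\in\mathbb R^m$, let $M(t)=\exp(\sqrt{-1}\,\xi\cdot W(t)+|\xi|^2t/2)$. Put $\lambda_0=1$ and $\lambda_j=\sqrt{-1}\,\xi_j$ for $j\ge1$. Itô's formula gives $\frac d{dt}\mathbb E[MI_{\mathbf i}]=\lambda_{i_1}\mathbb E[MI_{-\mathbf i}]$, so $\mathbb E[M(1)I_{\mathbf i}(1)]=\lambda_{i_1}\cdots\lambda_{i_n}/n!$. By uniqueness of Fourier transforms,
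$$\mathbb E[I_{\mathbf i}(1)\,|\,W(1)=z]\,\phi(z)=\frac1{n!}\prod_{k:\,i_k\ne0}(-\partial_{i_k})\,\phi(z).\qquad\square$$

## Appendix B. Proofs

### B.1. Proof of Theorem 1

The first assertion follows from (3.1) and Lemma 1.

For the second, we use the stochastic Taylor formula (compare [8, Chapter 5]). By Brownian scaling, $X(\epsilon^2\cdot)$ has the law of the solution $X^\epsilon$, started at $x_0$, of
$$dX^\epsilon=\sum_{j=0}^m\epsilon^{\|(j)\|}\sigma_{\cdot j}(X^\epsilon)\circ dW_j.$$
We may thus take $Y^\epsilon=D(X^\epsilon(1)-x_0)/\epsilon$. For smooth $g$,
$$g(X^\epsilon(t))=g(x_0)+\sum_{j=0}^m\epsilon^{\|(j)\|}\int_0^t(\mathcal A_jg)(X^\epsilon)\circ dW_j.$$
Apply this to $g(x)=x$, and then $J+1$ more times to the innermost integrands:
$$X^\epsilon(1)=x_0+\sum_{1\le n(\mathbf i)\le J+1}\epsilon^{\|\mathbf i\|}C_{\mathbf i}(x_0)J_{\mathbf i}(1)+\sum_{n(\mathbf i)=J+2}\epsilon^{\|\mathbf i\|}J_{\mathbf i}[C_{\mathbf i}(X^\epsilon)](1).$$

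Convert the last integrals to Itô form. For the innermost integration, with $j\ge1$, the rule is
$$\int g(X^\epsilon)\circ dW_j=\int g(X^\epsilon)\,dW_j+\frac\epsilon2\int(\mathcal A_jg)(X^\epsilon)\,dt,$$
and the outer ones are handled as in Appendix A. This gives finitely many iterated Itô integrals whose integrands are functions of $X^\epsilon$ of polynomial growth. All moments of $X^\epsilon(t)$ are bounded for $t,\epsilon\le1$. By the Burkholder–Davis–Gundy inequality, these integrals are therefore bounded in every $L^p$. Since $\|\mathbf i\|\ge n(\mathbf i)$,
$$Y^\epsilon=\sum_{j=0}^J\epsilon^jY_j+O(\epsilon^{J+1})\qquad\text{in every }L^p,\ p<\infty.$$

Now expand $f$ at $Y_0$ to order $J$. The remainder is at most a constant times $|Y^\epsilon-Y_0|^{J+1}$, so Hölder's inequality yields
$$\mathbb Ef(Y^\epsilon)=\mathbb Ef(Y_0)+\sum_{k=1}^J\epsilon^k\sum_{(l,\mathbf r,\mathbf j)\in S_k}\frac1{l!}\,\mathbb E\Big[(\partial_{r_1}\cdots\partial_{r_l}f)(Y_0)\prod_{\omega=1}^lY_{j_\omega,r_\omega}\Big]+O(\epsilon^{J+1}).$$
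Condition on $Y_0$, whose density is $\phi_\Sigma$, and integrate by parts $l$ times. The coefficient of $\epsilon^k$ becomes $\int f\,\Omega_k\,dy$. $\square$

### B.2. Proof of Proposition 1

We use three textbook facts. The first two hold for any equation with smooth coefficients whose derivatives of positive order are bounded, even if $\tilde\sigma\equiv0$.

* **(F1) Flow theorem** ([7, Chapter V, Section 2], [9, Section 4.6]). The solutions $\Psi_t(z)$ have a version for which, almost surely, every $\Psi_t$ is a smooth diffeomorphism of $\mathbb R^m$. Moreover $\Psi_t(z)$, its $z$-derivatives and $\Psi_t^{-1}(z)$ are continuous in $(t,z)$, and the derivatives solve the formally differentiated equations.
* **(F2) Backward equation** ([5, Chapter 5, Section 6]). For $f\in C_c^\infty(\mathbb R^m)$, the function $v(t,z)=\mathbb Ef(\Psi_t(z))$ is of class $C^{1,2}$ and satisfies $\partial_tv=Lv$.
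* **(F3) Sobolev–Morrey inequality** ([4, Section 5.6.2]). For $g\in C^1(\mathbb R^m)$,
$$\sup|g|^{m+1}\le c\int\big(|g|^{m+1}+|\nabla g|^{m+1}\big)\,dz.$$

Put $w(z)=e^{-|z|^2/4}$.

**Lemma 2.** *For $0<t\le1$ and $z\in\mathbb R^m$, we have $|r_J(t,z)|\le c\,t^{(J-1-m)/2}\,w(z)$.*

*Proof.* By (3.4), $r_J(t,z)=\frac12\epsilon^{-m-2}R(\epsilon,y)$, where
$$R(\epsilon,y)=\sum_{k=0}^J\epsilon^k\,\big[(k-G^\epsilon)u_k\big](y).$$
For $k\le J$, the $k$th Taylor coefficient of $R$ at $\epsilon=0$ is $ku_k-\sum_{n=0}^kG_nu_{k-n}$. It vanishes by (3.5) and $G_0\phi=0$.

By induction in (3.5), $u_k/\phi$ has degree at most $3k$. Its coefficients are universal polynomials in finitely many derivatives of $a$ and $\tilde\mu$ at $0$, so they are bounded by $c$. The functions $a$ and $\tilde\mu$, and each of their derivatives, grow at most quadratically. Hence, for $0\le\epsilon\le1$,
$$|\partial_\epsilon^{J+1}R(\epsilon,y)|\le c\,(1+|y|)^c\,\phi(y)\le c\,w(y).$$
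Taylor's formula gives $|R|\le c\,\epsilon^{J+1}w(y)$. Finally, $w(y)\le w(z)$ because $|y|\ge|z|$. $\square$

**Lemma 3.** *Every moment of $\nabla\Psi_t(z)$ and $\nabla^2\Psi_t(z)$ is bounded uniformly in $t\le1$, $z$, $x_0$ and $\theta$. Moreover, $\rho_t>0$ and*
$$\mathbb E\sup_z\,w(z)\rho_t(z)\le c\qquad(0\le t\le1).$$

*Proof.* Let $B_0=\nabla\tilde\mu(\Psi_t(z))$ and $B_j=\nabla\tilde\sigma_{\cdot j}(\Psi_t(z))$ for $j\ge1$. These matrices are bounded by $c$. By (F1) and Itô's formula, $U=\nabla\Psi_t(z)$ and $V=U^{-1}$ satisfy
$$dU=\sum_{j=0}^mB_jU\,dW_j,\qquad dV=-\sum_{j=0}^mVB_j\,dW_j+\sum_{j=1}^mVB_j^2\,dt,$$
with $U(0)=V(0)=I$. The derivative $\partial_iU$ starts at $0$ and solves the first equation with additional integrands bounded by $c|U|^2$.

All three equations are linear with bounded coefficients. The Burkholder–Davis–Gundy and Gronwall inequalities thus bound every moment of $U$, $V$ and $\partial_iU$, with the stated uniformity.

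We have $\rho_t=\det V$, which is positive by continuity in $t$, and $\partial_i\rho_t=-\rho_t\operatorname{tr}(V\partial_iU)$. Therefore $\mathbb E(\rho_t^{m+1}+|\nabla\rho_t|^{m+1})\le c$ at every $z$. Apply (F3) to $g=w\rho_t$ and take expectations:
$$\mathbb E\sup_z(w\rho_t)^{m+1}\le c\int\big(w^{m+1}+|\nabla w|^{m+1}\big)\,dz\le c.\qquad\square$$

*Proof of Proposition 1.* Let $e(t,z)$ denote the integral in (3.6). By Lemma 2, the quantity under the expectation is bounded, for all $z$ at once, by
$$c\,s^{(J-1-m)/2}\,\sup_{z'}w(z')\rho_{t-s}(z').$$
For $J\ge m$ the power of $s$ is integrable at $0$, so Lemma 3 gives
$$\sup_z|e(t,z)|\le c\int_0^ts^{(J-1-m)/2}\,ds\le c\,t^{(J+1-m)/2}.$$
The same majorant and dominated convergence show that $e(t,\cdot)$ is continuous. It remains to prove that $q_J-e$ is the density of $Z(t)$.

Fix $f\in C_c^\infty(\mathbb R^m)$ and let $v$ be as in (F2). By Lemma 3 we may differentiate under the expectation, so $v$, $\nabla v$ and $\nabla^2v$ are bounded on $[0,1]\times\mathbb R^m$. For $0<s\le t$, put
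$$h(s)=\int q_J(s,z)\,v(t-s,z)\,dz.$$
Then $h(t)=\int f\,q_J(t,\cdot)\,dz$. Substituting $z=\sqrt s\,y$ and using $\int u_0\,dy=1$ gives $h(0+)=v(t,0)=\mathbb Ef(Z(t))$.

The function $q_J$ and its derivatives have Gaussian decay in $z$, locally uniformly in $s>0$. We may therefore differentiate $h$ and integrate by parts. By (F2),
$$h'(s)=\int r_J(s,z)\,v(t-s,z)\,dz=\mathbb E\int r_J(s,z)\,f(\Psi_{t-s}(z))\,dz.$$
For each sample path, make the change of variables $z'=\Psi_{t-s}(z)$:
$$h'(s)=\int f(z')\,\mathbb E\Big[\big(r_J(s,\cdot)\,\rho_{t-s}\big)\big(\Psi_{t-s}^{-1}(z')\big)\Big]dz'.$$
Integrate over $s\in(0,t)$; the majorant above justifies Fubini's theorem. We obtain
$$\mathbb Ef(Z(t))=\int f(z)\,\big(q_J(t,z)-e(t,z)\big)\,dz.$$
Since $f$ is arbitrary, this proves (3.6). $\square$

### B.3. Proof of Theorem 2

The bound of Proposition 1 extends to $J<m$. Indeed, apply it at order $m$ and note that $|q_m-q_J|\le c\,t^{(J+1-m)/2}$ for $t\le1$. Thus, for every $J\ge0$,
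$$\sup_y\Big|\epsilon^mp_Z(\epsilon^2,\epsilon y)-\sum_{k=0}^J\epsilon^ku_k(y)\Big|\le c\,\epsilon^{J+1}.\tag{B.1}$$

The function $\epsilon^mp_Z(\epsilon^2,\epsilon\,\cdot)$ is the density of $Z(\epsilon^2)/\epsilon$, and $Y^\epsilon=TZ(\epsilon^2)/\epsilon$. For $f\in C_c^\infty(\mathbb R^m)$, (B.1) therefore implies
$$\mathbb Ef(Y^\epsilon)=\sum_{k=0}^J\epsilon^k\int f(Ty)\,u_k(y)\,dy+O(\epsilon^{J+1}).$$
The coefficients of an asymptotic power series are unique. Comparing with Theorem 1 for all $f$, and using the continuity of $u_k$ and $\Omega_k$, we find
$$u_k(y)=|\det T|\,\Omega_k(Ty).$$

Let $z=\sigma(x_0)^{-1}(x-x_0)$. Since $Tz=D(x-x_0)$ and $|\det T|=\det D\,|\det\sigma(x_0)|$, formula (3.2) and the definition of $Z$ give
$$p_X^{(J)}(\Delta,x|x_0;\theta)=\frac{q_J(\Delta,z)}{|\det\sigma(x_0)|},\qquad p_X(\Delta,x|x_0;\theta)=\frac{p_Z(\Delta,z)}{|\det\sigma(x_0)|}.$$
By Assumption 1, $|\det\sigma(x_0)|^{-1}\le c$. The theorem now follows from (B.1) with $\epsilon=\sqrt\Delta$. $\square$
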